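\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\lhp}{\mathbb{L}}
\newcommand{\riem}{\Sigma}
\newcommand{\twp}{T_{\mathrm{WP}}}
\newcommand{\Owp}{\mathcal{O}^{\mathrm{qc}}_{\mathrm{WP}}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Weil-Petersson metric for bordered surfaces]{A short proof of the convergence of the Weil-Petersson metric for bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
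Consider a Riemann surface of genus $g$ with $n>0$ boundary circles, where $2g-2+n>0$. Radnell, Schippers and Staubach made its Weil-Petersson class Teichm\"uller space into a Hilbert manifold by sewing on caps. They then proved that square-integrable harmonic Beltrami differentials are holomorphic coordinates on this manifold, so that the Weil-Petersson metric converges. We deduce their theorem from one elementary estimate: the Schwarzian derivative on the caps and the Schwarzian derivative in the Bers embedding differ, near the border, by a term of uniformly bounded $L^2$ norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of results}

This paper gives a short proof of the main theorem of D.~Radnell, E.~Schippers and W.~Staubach in \cite{RSS17}. The theorem concerns the Weil-Petersson class (WP-class) Teichm\"uller space $\twp(\riem)$ of a bordered surface $\riem$. It says that solving the Beltrami equation maps a neighbourhood of zero in the Hilbert space $H_{-1,1}(\riem)$ of square-integrable harmonic Beltrami differentials biholomorphically onto an open subset of $\twp(\riem)$. This yields an atlas, and a convergent Weil-Petersson pairing on every tangent space. The precise statements are Theorems \ref{th:main} and \ref{th:atlas}.

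For the disk, S.~Nag and A.~Verjovsky \cite{NV} observed that the pairing converges in sufficiently smooth directions, and the $L^2$ theory was developed by G.~Cui \cite{Cui}, H.~Guo \cite{Guo}, and L.~Takhtajan and L.-P.~Teo \cite{TT}. For bordered surfaces, the Hilbert manifold $\twp(\riem)$ was constructed in \cite{RSS15} from the fiber model of \cite{RS}. Its charts record a punctured surface together with $n$ conformal maps of the disk into it. M.~Yanagishita \cite{Yan} treated a wider class of surfaces, using the Douady-Earle extension and integral estimates of the Schwarzian in terms of the dilatation. His complex structure is defined by the Bers embedding, whereas the theorem above is about the fiber charts. Both approaches are surveyed in \cite{SS}.

The proof in \cite{RSS17} applies the inverse function theorem. Holomorphicity of the map is obtained from Guo's $L^2$ estimate and the universal property of the Teichm\"uller curve. Surjectivity of its derivative requires a preparation theorem for holomorphic curves, which rests on the extended $\lambda$-lemma, together with the $L^2$ boundedness of the projection onto harmonic differentials.

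We use none of these, nor the estimates of \cite{Yan}. The inverse map can be written down at the outset from the Bers embedding, so the task is to compare two Schwarzian derivatives. One arises by extending a Beltrami differential by zero to the caps, and the other by extending it by zero to the mirror image of $\riem$. Near the border these are the same Beltrami equation. The two solutions therefore differ there by a univalent function, whose Schwarzian is controlled by the Kraus-Nehari inequality (Lemma \ref{le:local}). The resulting estimate is symmetric, and it bounds the map and its inverse at the same time.

We take from the literature only classical quasiconformal theory and the construction of the manifold $\twp(\riem)$ in \cite{RSS15}, which is also the starting point of \cite{RSS17}. These facts are stated in Sections \ref{se:bers} and \ref{se:fiber}. Several ideas are borrowed. Proving holomorphicity by point evaluations and local bounds is the method of \cite{RSS15,RSS17}. The construction in Proposition \ref{pr:coordinates} is a version, on the universal cover, of an argument made there with the Teichm\"uller curve. The chain rule and the area integral are combined for pre-Schwarzians in \cite[Section 2.1]{RSS15}, much as they are in Lemma \ref{le:local}. The principle that only the dilatation near the border matters is familiar from asymptotic Teichm\"uller theory; see H.~Miyachi \cite{Miy} and, for integrable classes, K.~Matsuzaki \cite{Mat}.

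\subsection{Function spaces}

Let $\disk_r=\{|z|<r\}$ and $\disk=\disk_1$. Let $\uhp$ and $\lhp$ be the upper and lower half planes, and write $z=x+iy$. Throughout, $\riem$ is a bordered surface of type $(g,n)$, that is, the interior of a compact bordered Riemann surface of genus $g$ with $n>0$ boundary curves $\partial_i\riem$. We assume that $2g-2+n>0$.

On a hyperbolic surface $X$ let $\rho\,|dz|$ be the complete metric of curvature $-1$. If $h$ is a differential of type $(k,l)$, then $|h|\rho^{-k-l}$ is a function on $X$. Its $L^p$ norm with respect to hyperbolic area is denoted by $\|h\|_p$, or by $\|h\|_{p,V}$ when taken over a subset $V$. The differentials of finite norm form the space $L^p_{k,l}(X)$, and $A^p_k(X)$ consists of the holomorphic elements of $L^p_{k,0}(X)$. The model space is
\[ H_{-1,1}(\riem)=\{\rho^{-2}\overline{\psi}:\psi\in A_2^2(\riem)\}\subset L^2_{-1,1}(\riem). \]

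The Schwarzian $\Sch f=(f''/f')'-\frac12(f''/f')^2$ satisfies $\Sch(f\circ w)=(\Sch f\circ w)\,w'^2+\Sch w$. If $f$ is univalent on a disk or half plane, the Kraus-Nehari inequality \cite[Chapter II]{Lehto} reads
\begin{equation}\label{eq:nehari}
 \|\Sch f\|_\infty\le 3/2 .
\end{equation}

The following three lemmas are known (compare \cite{NS} for the first and \cite{TT,RSS17} for the third). We include their proofs.

\begin{lemma}\label{le:sup}
Let $X$ be $\disk$ or a bordered surface of type $(g,n)$. Then $\|h\|_\infty\le C\|h\|_2$ for all $h\in A_k^2(X)$, where $C$ depends only on $X$ and $k$. In particular, $H_{-1,1}(\riem)$ is boundedly included in $L^\infty_{-1,1}(\riem)$.
\end{lemma}

\begin{proof}
The injectivity radius of $X$ is bounded below. Indeed, there are no cusps, so each noncontractible loop is at least as long as some closed geodesic, and the closed geodesics lie in the compact convex core. Hence there is an $s\in(0,1)$ such that every point of $X$ is the image of $0$ under a covering $\disk\to X$ which is injective on $\disk_s$. In this coordinate the mean value inequality gives $|h(0)|^2\le(\pi s^2)^{-1}\iint_{\disk_s}|h|^2\,dA\le C\|h\|_2^2$.
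\end{proof}

\begin{lemma}\label{le:holo}
Let $X$ be as above and let $U$ be a complex Banach manifold. A locally bounded map $h:U\to A_k^2(X)$ is holomorphic provided that $u\mapsto h(u)(z)$ is holomorphic for every point $z$.
\end{lemma}

\begin{proof}
Point evaluations are continuous and have no common nonzero null vector, so they span a dense subspace of the dual of the Hilbert space $A_k^2(X)$. For any continuous linear functional $\ell$, the function $\ell\circ h$ is thus a locally uniform limit of holomorphic functions. So $h$ is weakly holomorphic, and hence holomorphic \cite[\S 8]{Muj}.
\end{proof}

Let $\Owp$ be the set of univalent maps $\phi:\disk\to\C$ which fix $0$, extend quasiconformally to $\C$, and satisfy $\phi''/\phi'\in A_1^2(\disk)$. It is identified with an open subset of $A_1^2(\disk)\oplus\C$ by $\phi\mapsto(\phi''/\phi',\phi'(0))$; see \cite[Section 2.1]{RSS15}. For any univalent $\phi:\disk\to\C$ fixing $0$, put
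\[ \chi(\phi)=\bigl(\Sch\phi,\ \phi''(0)/\phi'(0),\ \phi'(0)\bigr). \]
This triple determines $\phi$, since $\Sch\phi$ does so up to a M\"obius transformation.

\begin{lemma}\label{le:chi}
The map $\chi$ takes a neighbourhood of the identity in $\Owp$ biholomorphically onto an open subset of $A_2^2(\disk)\oplus\C^2$.
\end{lemma}

\begin{proof}
We must show that $a\mapsto(a'-\frac12a^2,a(0))$ is biholomorphic near $0$ as a map from $A_1^2(\disk)$ to $A_2^2(\disk)\oplus\C$. The quadratic part is bounded, because $\|a^2\|_2\le\|a\|_\infty\|a\|_2\le C\|a\|_2^2$. The linear part $a\mapsto(a',a(0))$ is an isomorphism, because monomials are orthogonal in both spaces and $\|a'\|_2^2=\frac{m}{2(m+2)}\|a\|_2^2$ for $a=z^m$. The inverse function theorem now applies.
\end{proof}

\section{Two models of the WP-class Teichm\"uller space}

\subsection{Preliminaries on the Bers embedding}\label{se:bers}

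The Teichm\"uller space $T(X)$ of a hyperbolic surface $X$ consists of classes $[X,f,X_1]$ of quasiconformal maps $f:X\to X_1$. Two maps $f_1,f_2$ are identified if $f_2^{-1}\circ\sigma\circ f_1$ is homotopic to the identity rel boundary for some biholomorphism $\sigma$. We write $\mu(f)$ for the dilatation of $f$, and $[\mu]$ for the class of a map with dilatation $\mu$.

Fix a uniformization $X=\uhp/\Gamma$ and put $X^*=\lhp/\Gamma$. For $\mu$ in the open unit ball of $L^\infty_{-1,1}(X)$, let $w^\mu$ be the quasiconformal homeomorphism of the sphere fixing $0,1,\infty$ whose dilatation is the lift of $\mu$ on $\uhp$ and zero on $\lhp$. The following facts are classical \cite{Ahl,Lehto,Nag}.
\begin{enumerate}
\item[(T1)] The map $w^\mu$ conjugates $\Gamma$ to a group of M\"obius transformations. It depends continuously on $\mu$ in the topology of uniform convergence on the sphere, and $w^\mu(z)$ is holomorphic in $\mu$ for each $z\in\C$.
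\item[(T2)] We have $[\mu]=[\mu']$ if and only if $w^\mu=w^{\mu'}$ on $\lhp$. The projection $\mu\mapsto[\mu]$ is holomorphic. The Bers embedding $\beta([\mu])=\Sch(w^\mu|_\lhp)$ is a holomorphic injection of $T(X)$ into $A_2^\infty(X^*)$.
\item[(T3)] (Ahlfors-Weill \cite{AW}.) For $q\in A_2^\infty(X^*)$ let $\Lambda q$ be the Beltrami differential on $X$ with lift $-2y^2q(\bar z)$. If $\|\Lambda q\|_\infty<1$, then $\beta([\Lambda q])=q$.
\end{enumerate}

The map $\Lambda$ is complex linear, doubles both the $L^2$ and the $L^\infty$ norm, and takes $A_2^2(\riem^*)$ onto $H_{-1,1}(\riem)$. Define the holomorphic map
\[ b=\Lambda\circ\beta:T(\riem)\longrightarrow L^\infty_{-1,1}(\riem). \]
By (T3) and the injectivity of $\beta$,
\begin{align}
 b([\mu])&=\mu &&\text{if } \mu\in H_{-1,1}(\riem) \text{ and } \|\mu\|_\infty<1, \label{eq:left}\\
 [b(p)]&=p &&\text{if } p\in T(\riem) \text{ and } \|b(p)\|_\infty<1. \label{eq:right}
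\end{align}

\subsection{The fiber model and its complex structure}\label{se:fiber}

A quasisymmetry of the circle is of WP-class if its conformal welding map on $\disk$ lies in $\Owp$. The subset $\twp(\riem)\subset T(\riem)$ consists of the classes of maps whose boundary values, read in collar charts, are of WP-class. We describe its chart at the base point $[0]$.

Choose collars of the curves $\partial_i\riem$ with disjoint closures, and conformal maps $\zeta_i$ of these onto $\{1<|z|<R\}$ which send $\partial_i\riem$ to the unit circle. Use $\zeta_i$ to attach a copy of $\overline\disk$, called a cap, along $\partial_i\riem$. On the resulting compact surface $\zeta_i$ extends to a coordinate $\zeta_i:E_i\to\disk_R$. Removing the centres of the caps gives a punctured surface $\riem^P$. Quasiconformal maps of $\riem^P$ are tacitly extended to the punctures. For a Beltrami differential $\mu$ on $\riem$, let $\hat\mu$ be its extension by zero to $\riem^P$.

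Let $d=3g-3+n$. Gardiner-Schiffer variation \cite{Gar,Nag} provides Beltrami differentials $\kappa_\epsilon$ on $\riem^P$ which depend linearly on $\epsilon\in\C^d$ and vanish on every $E_i$, such that $\mathfrak S(\epsilon)=[\kappa_\epsilon]$ maps a neighbourhood $\Omega$ of $0$ biholomorphically onto an open subset of $T(\riem^P)$. Let $\nu_\epsilon:\riem^P\to\riem^P_\epsilon$ be the associated quasiconformal map with dilatation $\kappa_\epsilon$.

In \cite[Sections 4 and 5]{RSS15}, $\twp(\riem)$ is made into a complex Hilbert manifold with the following properties.
\begin{enumerate}
\item[(F1)] A neighbourhood $N$ of $[0]$ carries a holomorphic chart $p\mapsto(\epsilon,\phi_1,\dots,\phi_n)$ onto an open subset of $\Omega\times(\Owp)^n$, with $\overline{\phi_i(\disk)}\subset\disk_R$. The coordinates of $p=[\mu]$ are characterized by the existence of a quasiconformal map $F:\riem^P\to\riem^P_\epsilon$ such that
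\begin{equation}\label{eq:chart}
 \mu(F)=\hat\mu,\qquad F\simeq\nu_\epsilon,\qquad
 F\circ\zeta_i^{-1}=\nu_\epsilon\circ\zeta_i^{-1}\circ\phi_i\ \text{ on }\disk \text{ for all } i,
\end{equation}
where $\simeq$ denotes homotopy.
\item[(F2)] The inclusion $\twp(\riem)\to T(\riem)$ is holomorphic.
\item[(F3)] If $[\riem,f,\riem_0]\in\twp(\riem)$, then the change of base point $f^*[\riem_0,h,\riem_1]=[\riem,h\circ f,\riem_1]$ is a biholomorphism from $\twp(\riem_0)$ onto $\twp(\riem)$.
\end{enumerate}
The chart in (F1) is the one denoted by $\mathcal G\circ\Pi$ in \cite{RSS17}, for the boundary parametrizations $\zeta_i^{-1}$. Condition \eqref{eq:chart} spells out the equivalence relation of the rigged Teichm\"uller space. None of (F1)--(F3) involves the $L^2$ norm of a differential on $\riem$ or $\riem^*$.

\subsection{Gardiner-Schiffer coordinates of a Beltrami differential}

We now solve \eqref{eq:chart} for every $\mu$ of small supremum norm, with no integrability assumption. Fix $r\in(1,R)$.

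\begin{proposition}\label{pr:coordinates}
There is a $\delta\in(0,1/3)$ such that to each $\mu$ in
\[ M=\{\mu\in L^\infty_{-1,1}(\riem):\|\mu\|_\infty<\delta\} \]
one can assign $\epsilon(\mu)\in\Omega$ and quasiconformal embeddings $\phi_i^\mu:\disk_r\to\disk_R$ fixing $0$, with the following properties.
\begin{enumerate}
\item The dilatation of $\phi_i^\mu$ is $\hat\mu$, written in the coordinate $\zeta_i$. In particular $\phi_i^\mu$ is conformal on $\disk$.
\item The point $\epsilon(\mu)$ is holomorphic in $\mu$. So are the values of $\phi_i^\mu$ and of all its derivatives at each $z\in\disk$.
\item If $\epsilon\in\Omega$, $\phi_1,\dots,\phi_n$ and $F$ satisfy \eqref{eq:chart}, then $\epsilon=\epsilon(\mu)$ and $\phi_i=\phi_i^\mu|_\disk$ for all $i$.
\item If $\mu,\mu'\in M$ satisfy $\epsilon(\mu)=\epsilon(\mu')$ and $\phi_i^\mu=\phi_i^{\mu'}$ on $\disk$ for all $i$, then $[\mu]=[\mu']$ in $T(\riem)$.
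\end{enumerate}
\end{proposition}

\begin{proof}
Write $\riem^P=\uhp/\Gamma^P$, and let $W^\lambda$ denote the normalized solutions of Section \ref{se:bers} for this surface. For small $\delta$, the map $\epsilon(\mu)=\mathfrak S^{-1}([\hat\mu])$ is defined and holomorphic on $M$. Put
\[ \widetilde G_\mu=\bigl(W^{\kappa_{\epsilon(\mu)}}\bigr)^{-1}\circ W^{\hat\mu}. \]
By (T2) the two solutions on the right agree on $\overline\lhp$, so they conjugate each element of $\Gamma^P$ to the same M\"obius transformation. Thus $\widetilde G_\mu$ preserves $\uhp$ and commutes with $\Gamma^P$. It descends to a quasiconformal self-map $G_\mu$ of $\riem^P$ which is homotopic to the identity, and hence fixes the punctures. By construction,
\begin{equation}\label{eq:G}
 \mu(\nu_{\epsilon(\mu)}\circ G_\mu)=\hat\mu .
\end{equation}

By (T1), $\widetilde G_\mu$ depends continuously on $\mu$. So $G_\mu\to\id$ locally uniformly on $\riem^P$ as $\|\mu\|_\infty\to0$. The convergence is uniform on the compactification, since a small disk about a puncture is mapped onto the domain about that puncture bounded by the image of its boundary. After decreasing $\delta$ we may therefore define $\phi_i^\mu=\zeta_i\circ G_\mu\circ\zeta_i^{-1}$ on $\disk_r$. As $\nu_\epsilon$ is conformal on $E_i$, \eqref{eq:G} gives (1).

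For (2), let $0<|z|<1$ and choose $a\in\uhp$ above $\zeta_i^{-1}(z)$. The point $u=\widetilde G_\mu(a)$ lies above $E_i$, is continuous in $\mu$, and solves
\[ W^{\kappa_{\epsilon(\mu)}}(u)=W^{\hat\mu}(a). \]
Above $E_i$ the function $W^{\kappa_\epsilon}(u)$ is holomorphic in $(\epsilon,u)$, with nonzero derivative in $u$. By the implicit function theorem $u$ is holomorphic in $\mu$, and hence so is $\phi_i^\mu(z)$. Since $|\phi_i^\mu|<R$, Cauchy's formula gives the same for the derivatives.

For (3), the first two conditions in \eqref{eq:chart} give $[\hat\mu]=\mathfrak S(\epsilon)$, so $\epsilon=\epsilon(\mu)$. Then $\nu_\epsilon\circ G_\mu\circ F^{-1}$ is a conformal automorphism of $\riem^P_\epsilon$ homotopic to the identity. It is the identity because $2g-2+n>0$, and (3) follows.

For (4), the map $h=G_{\mu'}^{-1}\circ G_\mu$ is the identity on the closed caps. It therefore restricts to a homeomorphism of $\overline\riem$ which fixes $\partial\riem$ pointwise. If $\delta$ is small enough, $h$ is uniformly so close to the identity that each point is joined to its image by a unique short geodesic in the hyperbolic metric of the double of $\riem$. Since $\partial\riem$ is geodesic in that metric, short geodesics between points of $\riem$ stay in $\riem$. Sliding along them is a homotopy from $h$ to the identity rel boundary. Now put $\epsilon=\epsilon(\mu)$, and let $f_1$ and $f_2$ be the restrictions to $\riem$ of $\nu_\epsilon\circ G_\mu$ and $\nu_\epsilon\circ G_{\mu'}$. They have the same image, their dilatations are $\mu$ and $\mu'$, and $f_2^{-1}\circ f_1=h$. Hence $[\mu]=[\mu']$.
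\end{proof}

\subsection{A comparison theorem}

The analytic content of the proof is the following lemma.

\begin{lemma}\label{le:local}
Let $\Delta$ be a disk centred on the real axis, and let $V$ be the lower half of the concentric disk of half the radius. Let $F_1,F_2:\Delta\to\C$ be $K$-quasiconformal embeddings with the same dilatation, which vanishes on $\Delta\cap\lhp$. Then
\[ \iint_V|\Sch F_1-\Sch F_2|^2\,y^2\,dA\le C(K), \]
where $C(K)$ depends only on $K$.
\end{lemma}

\begin{proof}
The integral is invariant under real translations and dilations, so we may take $\Delta=\disk$. Let $w$ be a quasiconformal homeomorphism of $\disk$ onto itself with the given dilatation and with $w(0)=0$. Then $F_j=h_j\circ w$ with $h_j$ univalent on $\disk$. On $V$ the chain rule gives
\[ \Sch F_1-\Sch F_2=\bigl((\Sch h_1-\Sch h_2)\circ w\bigr)\,w'^2 . \]
Mori's inequality $|w^{-1}(u)-w^{-1}(v)|\le16|u-v|^{1/K}$ \cite[Chapter III]{Ahl} shows that $1-|w|\ge s:=32^{-K}$ on $\disk_{1/2}$. Hence $|\Sch h_j\circ w|\le6s^{-2}$ on $V$, by \eqref{eq:nehari}. For $z\in V$, the map $w$ is holomorphic and bounded by $1$ on the disk of radius $|y|$ about $z$, so $|y\,w'(z)|\le1$. The integral is therefore at most
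\[ 144s^{-4}\iint_V|w'|^2\,dA=144s^{-4}\operatorname{Area}w(V)\le144\pi s^{-4}. \qedhere \]
\end{proof}

From now on $\Sch\phi_i^\mu$ and $\chi(\phi_i^\mu)$ refer to the restriction of $\phi_i^\mu$ to $\disk$. For quantities $P,Q\in[0,\infty]$ we write $P\asymp Q$ if $C^{-1}Q\le P\le CQ$ with a constant $C$ independent of $\mu$.

\begin{theorem}\label{th:comparison}
For $\mu\in M$,
\[ 1+\|\beta([\mu])\|_2\ \asymp\ 1+\sum_{i=1}^n\|\Sch\phi_i^\mu\|_2 . \]
In particular, one side is finite if and only if the other is.
\end{theorem}

\begin{proof}
Write $\riem=\uhp/\Gamma$, and let $\pi$ be the covering map from the domain of discontinuity of $\Gamma$ onto the double $\riem\cup\partial\riem\cup\riem^*$. By reflection, the collar chart $\zeta_i$ continues to a conformal map $\zeta_i^D$ of a neighbourhood of $\partial_i\riem$ in the double, which sends the side in $\riem^*$ into $\disk$.

Since $\partial\riem$ is compact, we can choose finitely many disks $\Delta_j$ centred on the real axis, and indices $i(j)$, with two properties. First, on a neighbourhood of $\overline{\Delta_j}$ the map $\xi_j=\zeta^D_{i(j)}\circ\pi$ is defined and injective, with values in $\disk_r$. Second, the images under $\pi$ of the concentric disks of half the radius cover $\partial\riem$. Let $V_j$ be the lower halves of these smaller disks. The sets
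\[ \riem^*\setminus\bigcup_j\pi(V_j)\qquad\text{and}\qquad\disk\setminus\bigcup_{i(j)=i}\xi_j(V_j),\quad i=1,\dots,n, \]
are compact and independent of $\mu$. By \eqref{eq:nehari} they contribute a bounded amount to the norms in the theorem. So it suffices to prove, for each $j$, that
\begin{equation}\label{eq:piece}
 1+\|\Sch w^\mu\|_{2,V}\asymp1+\|\Sch\phi\|_{2,\xi(V)},
\end{equation}
where $V=V_j$, $\xi=\xi_j$ and $\phi=\phi^\mu_{i(j)}$. The norm on the left is that of $\lhp$, and the norm on the right is that of $\disk$.

By Proposition \ref{pr:coordinates}(1), the dilatation of $\phi\circ\xi$ is the lift of $\mu$ on the upper half of $\Delta_j$ and zero on the lower half. This is also the dilatation of $w^\mu$. Since $\delta<1/3$, Lemma \ref{le:local} applies with $K=2$ and gives
\[ \bigl\|(\Sch\phi\circ\xi)\,\xi'^2+\Sch\xi-\Sch w^\mu\bigr\|_{2,V}^2\le C(2). \]
The term $\Sch\xi$ is bounded on $V$ and independent of $\mu$. Hence
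\[ 1+\|\Sch w^\mu\|_{2,V}\asymp1+\|(\Sch\phi\circ\xi)\,\xi'^2\|_{2,V}. \]
Finally, $\xi$ is conformal near $\overline V$ and takes real points to the unit circle, so $(1-|\xi|^2)/|y\,\xi'|$ extends to a positive continuous function on $\overline V$. A change of variables then gives $\|(\Sch\phi\circ\xi)\,\xi'^2\|_{2,V}\asymp\|\Sch\phi\|_{2,\xi(V)}$, which proves \eqref{eq:piece}.
\end{proof}

\section{The tangent space and the Weil-Petersson metric}

\subsection{The $H_{-1,1}(\riem)$ model}

We can now prove the main theorem of \cite{RSS17}.

\begin{theorem}\label{th:main}
Let $\riem$ be a bordered Riemann surface of type $(g,n)$ with $2g-2+n>0$. The map $\Phi(\mu)=[\mu]$ takes an open neighbourhood $B$ of $0$ in $H_{-1,1}(\riem)$ biholomorphically onto an open neighbourhood of the base point in $\twp(\riem)$. Its inverse is $b=\Lambda\circ\beta$.
\end{theorem}

\begin{proof}
By (F1) and Lemma \ref{le:chi}, after shrinking $N$ the map
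\[ \mathcal C(p)=\bigl(\epsilon,\chi(\phi_1),\dots,\chi(\phi_n)\bigr) \]
is a biholomorphism of $N$ onto an open subset of $\mathcal X=\C^d\oplus(A_2^2(\disk)\oplus\C^2)^n$. By (F2) we may also assume that $b(N)\subset M$. For $\mu\in M$ put
\[ c(\mu)=\bigl(\epsilon(\mu),\chi(\phi_1^\mu),\dots,\chi(\phi_n^\mu)\bigr). \]
By \eqref{eq:right}, (F1) and Proposition \ref{pr:coordinates}(3),
\begin{equation}\label{eq:cb}
 [b(p)]=p\quad\text{and}\quad c(b(p))=\mathcal C(p)\qquad\text{for all }p\in N.
\end{equation}

We first show that $b$ maps $N$ holomorphically into $H_{-1,1}(\riem)$. Apply Theorem \ref{th:comparison} to $\mu=b(p)$. By \eqref{eq:cb} it gives $\|\beta(p)\|_2\le C(1+\|\mathcal C(p)\|_{\mathcal X})$, so $\beta$ is a locally bounded map from $N$ to $A_2^2(\riem^*)$. Its point evaluations are holomorphic by (F2) and (T2). By Lemma \ref{le:holo} it is holomorphic, and hence so is $b=\Lambda\circ\beta$.

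Next let $B_0=H_{-1,1}(\riem)\cap M$, which is open in $H_{-1,1}(\riem)$ by Lemma \ref{le:sup}. We show that $c$ maps $B_0$ holomorphically into $\mathcal X$. For $\mu\in B_0$ we have $\|\beta([\mu])\|_2=\frac12\|\mu\|_2$ by \eqref{eq:left}. Theorem \ref{th:comparison} therefore gives $\|\Sch\phi_i^\mu\|_2\le C(1+\|\mu\|_2)$. The point evaluations of $\Sch\phi_i^\mu$ and the scalar components of $c$ are holomorphic by Proposition \ref{pr:coordinates}(2). So Lemma \ref{le:holo} applies again.

Finally, $c$ is injective on $B_0$. Indeed, $c(\mu)=c(\mu')$ implies $[\mu]=[\mu']$ by Proposition \ref{pr:coordinates}(4), and then $\mu=\mu'$ by \eqref{eq:left}. Let
\[ B=\{\mu\in B_0:c(\mu)\in\mathcal C(N)\}. \]
This set is open, and by \eqref{eq:cb} it contains $b(N)$, and in particular $0$. Given $\mu\in B$, put $p=\mathcal C^{-1}(c(\mu))$. Then $c(b(p))=c(\mu)$, so $\mu=b(p)$ and $[\mu]=p\in N$. Thus $\Phi=\mathcal C^{-1}\circ c$ on $B$, and $\Phi:B\to N$ and $b:N\to B$ are mutually inverse holomorphic maps.
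\end{proof}

\begin{theorem}\label{th:atlas}
Let $\riem$ be as in Theorem \ref{th:main} and let $p=[\riem,f,\riem_0]\in\twp(\riem)$. For small $\mu\in H_{-1,1}(\riem_0)$, let $f_\mu:\riem_0\to\riem_\mu$ be quasiconformal with dilatation $\mu$. Then
\[ \Phi_f(\mu)=[\riem,f_\mu\circ f,\riem_\mu] \]
is a biholomorphism from a neighbourhood of $0$ in $H_{-1,1}(\riem_0)$ onto a neighbourhood of $p$. The inverses of these maps form an atlas for the complex structure of $\twp(\riem)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:main} to $\riem_0$, and compose with the biholomorphism $f^*$ of (F3).
\end{proof}

The preparation theorem and the description of tangent vectors, which precede the main theorem in \cite{RSS17}, now follow from it.

\begin{corollary}
Let $p_t$ be a holomorphic curve in $\twp(\riem)$ with $p_0=[0]$. For small $t$ we have $p_t=[\mu_t]$, where $\mu_t\in H_{-1,1}(\riem)$ is holomorphic in $t$ in both the $L^2$ and the $L^\infty$ norm. Every tangent vector at $[0]$ is the initial velocity of $t\mapsto[t\mu]$ for exactly one $\mu\in H_{-1,1}(\riem)$.
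\end{corollary}

\begin{proof}
Take $\mu_t=b(p_t)$ and use Lemma \ref{le:sup}. The second assertion holds because $D\Phi(0)$ is an isomorphism.
\end{proof}

\begin{remark}
Property (F2) was used only near the base point, and there it follows from the mere continuity of the inclusion. For $\phi\in\Owp$ near the identity, consider the Ahlfors-Weill extension
\[ \hat\phi(z)=\phi(u)+\frac{(z-u)\,\phi'(u)}{1-\frac12(z-u)\,\phi''(u)/\phi'(u)},\qquad u=1/\bar z,\quad 1<|z|<R. \]
The denominator is close to $1$ by Lemma \ref{le:sup}, and the dilatation of $\hat\phi$ is a bounded linear function of $\Sch\phi$. On compact subsets of the annulus, $\hat\phi$ is holomorphic in $\phi$ in the $C^1$ norm and equals $z$ when $\phi=\id$. Let $\theta$ be smooth, compactly supported in $\disk_R$, and equal to $1$ near $\overline\disk$. Then $z+\theta(\hat\phi-z)$ is a local homeomorphism equal to the identity off a compact set, and so it is a quasiconformal homeomorphism of $\disk_R$.

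If $p$ has coordinates $(\epsilon,\phi_1,\dots,\phi_n)$, these maps on the $E_i$ and the identity elsewhere define a self-map $G$ of $\riem^P$. The map $F=\nu_\epsilon\circ G$ satisfies \eqref{eq:chart} with $\hat\mu=\kappa_\epsilon+\mu(G)$, which is holomorphic in $p$ in the $L^\infty$ norm and vanishes at the base point. By continuity of the inclusion, $b(p)\in M$ for $p$ near the base point. Parts (3) and (4) of Proposition \ref{pr:coordinates} then give $p=[b(p)]=[\mu]$, so the inclusion is holomorphic there.
\end{remark}

\subsection{The Weil-Petersson metric}

Let $p=[\riem,f,\riem_0]\in\twp(\riem)$. By Theorem \ref{th:atlas}, $D\Phi_f(0)$ is a topological isomorphism of $H_{-1,1}(\riem_0)$ onto the tangent space at $p$. If $\mathbf v_1,\mathbf v_2$ are the images of $\mu_1,\mu_2$, their Weil-Petersson pairing is
\[ \langle\mathbf v_1,\mathbf v_2\rangle_p=\iint_{\riem_0}\mu_1\,\overline{\mu_2}\,\rho^2\,dA . \]
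The integral converges by the Cauchy-Schwarz inequality, and it defines an inner product which induces the topology of the tangent space.

The pairing does not depend on the representative of $p$. If $(\riem,f_1,\riem_1)$ is another one, there is a biholomorphism $\sigma:\riem_0\to\riem_1$ with $\sigma\circ f$ homotopic to $f_1$ rel boundary. Then $\Phi_{f_1}=\Phi_f\circ\sigma^*$, and the pull-back $\sigma^*:H_{-1,1}(\riem_1)\to H_{-1,1}(\riem_0)$ is unitary. Likewise $h^*\circ\Phi_f=\Phi_{f\circ h}$ for any change of base point $h^*$, so changes of base point are isometries. This is the Weil-Petersson metric of \cite{RSS17}.

\end{document}
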